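\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\Type}{\mathit{Type}}
\newcommand{\conv}{=_{\beta\eta}}
\newcommand{\red}{\vartriangleright}
\newcommand{\la}{\leftarrow}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\ap}[3]{\langle #1~#2\rangle_{#3}}

\title{A Short Proof of the Well-foundedness Theorem\\
behind Eta-long Forms in the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the type systems of the cube, one cannot pass indefinitely from a normal
term to a strict subterm or to the normal form of its type. We give a short
proof of this theorem of Dowek, Huet and Werner. It uses no auxiliary
calculus: each application is wrapped in a typed identity function, and the
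result follows by a structural induction.
\end{abstract}

\section*{Introduction}

Order the well-typed $\beta\eta$-normal terms of a system of the cube
\cite{Barendregt} by placing below each term its strict subterms and the
normal form of its type. Dowek, Huet and Werner \cite{DHW} showed that the
transitive relation $<$ so generated is well-founded. This paper gives a
simpler proof, for all eight systems and with $\beta\eta$-conversion in the
typing rules.

The theorem is what makes the definition of $\eta$-long forms legitimate. To
expand a term one reads the domains of the new abstractions in its type. When
types are dependent, these domains contain terms, which must be expanded
according to their own types, and so on.

The proof in \cite{DHW} follows an idea of de Vrijer \cite{deVrijer}: make the
type of a term a part of the term. It introduces a calculus of marked terms
with its own typing rules. In some thirty propositions it establishes
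strengthening, subject reduction, strong normalization and confluence for this
calculus, and compares marked and unmarked $\eta$-redexes. All this yields a
\emph{canonical} marking of each normal term, which embeds $<$ in the subterm
order.

We keep de Vrijer's idea, but observe that the marking need not be canonical.
It suffices to have \emph{some} term on which to do an induction, and an
ordinary term will do. Call a term explicit if each application $(M~N)$ in it
is wrapped as $([z:B]z~(M~N))$. Typing then forces $B$ to be a type of
$(M~N)$. The proof has three steps.
\begin{itemize}
\item In the Calculus of Constructions, every well-typed term is a reduct of a
well-typed explicit term (Proposition~\ref{exist}).
\item Contracting a wrapped redex together with its wrapper keeps a term
explicit. This is ordinary $\beta$-reduction, so it terminates
(Proposition~\ref{reduce}).
\item If no such redex is left in $M$, then no infinite descending sequence
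starts at the normal form of $M$. This is an induction on the structure of $M$
(Proposition~\ref{main}).
\end{itemize}
Variables and abstractions carry no marks. We never need two markings of a
term to coincide, and we never need an explicit term to be $\eta$-normal. The
only results we import are the standard properties of the cube, which
\cite{DHW} also takes as given.

Storing a type in a redex is not a new device. The normalization proof of
\cite{DHW}, credited there to Paulin and adapted from \cite{HHP,GN}, simulates
marks by redexes that discard their argument. The identity redex is the
customary way to write a type ascription, and applications labelled with types
appear in \cite{Streicher,MW}. Our contribution is the observation that such
redexes can replace the marked calculus altogether. Barthe, Hatcliff and
S{\o}rensen \cite{BHS} have strengthened the induction principle of \cite{DHW}
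and extended it to a class of pure type systems; we stay within the cube. For
$\eta$-expansion as a rewriting relation in these systems, see Ghani
\cite{Ghani} and Barthe \cite{Barthe}.

The proof is complete at the end of Section~\ref{sec:wf}.
Section~\ref{sec:eta} derives the two other results of \cite{DHW}: the
existence of $\eta$-long forms, and the variant of the theorem in which types
are taken in $\eta$-long form.

\section{The Systems of the Cube}

\begin{definition}[Terms and typing]
Terms, taken up to renaming of bound variables, are given by
$$T ::= \Prop \mid \Type \mid x \mid (T~T) \mid [x:T]T \mid (x:T)T.$$
The last two forms are abstractions and products. The letters $s,s'$ range over
the \emph{sorts} $\Prop$ and $\Type$. A system of the cube is determined by a
set $\mathcal R$ of pairs of sorts containing $(\Prop,\Prop)$. Its rules are
$$\frac{}{\vdash[\,]}\qquad
\frac{\Gamma\vdash T:s\quad x\notin\Gamma}{\vdash\Gamma[x:T]}\qquad
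\frac{\vdash\Gamma}{\Gamma\vdash\Prop:\Type}\qquad
\frac{\vdash\Gamma\quad x:T\in\Gamma}{\Gamma\vdash x:T}$$
$$\frac{\Gamma\vdash T:s\quad\Gamma[x:T]\vdash U:s'\quad(s,s')\in\mathcal R}
{\Gamma\vdash(x:T)U:s'}\qquad
\frac{\Gamma\vdash(x:T)U:s\quad\Gamma[x:T]\vdash t:U}
{\Gamma\vdash[x:T]t:(x:T)U}$$
$$\frac{\Gamma\vdash t:(x:T)U\quad\Gamma\vdash u:T}
{\Gamma\vdash(t~u):U[x\la u]}\qquad
\frac{\Gamma\vdash t:T\quad\Gamma\vdash U:s\quad T\conv U}{\Gamma\vdash t:U}$$
The \emph{Calculus of Constructions} is the system with all four pairs. A
context $\Gamma$ is \emph{well-formed} if $\vdash\Gamma$. A term is
\emph{well-typed} in $\Gamma$ if it has a type there; $\Type$ never does.
\end{definition}

We write $\red^*$ for $\beta\eta$-reduction in any number of steps, and
\emph{normal} means $\beta\eta$-normal. For well-formed contexts,
$\Gamma\sqsubseteq\Delta$ means that for each declaration $x:A$ of $\Gamma$
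there is a declaration $x:A'$ in $\Delta$ with $A\conv A'$.

The next three propositions are the standard metatheory of these systems
\cite{Geuvers,Werner}.

\begin{prop}[Inversion]\label{inv}
Let $\Gamma\vdash t:T$. Then $\Gamma$ is well-formed, and either $T=\Type$ or
$\Gamma\vdash T:s$ for some $s$. Moreover,
\begin{itemize}
\item if $t$ is a variable, it is declared in $\Gamma$;
\item if $t=(x:A)B$, then $\Gamma\vdash A:s$, $\Gamma[x:A]\vdash B:s'$ and
$\Gamma\vdash t:s'$ for some $s,s'$;
\item if $t=[x:A]u$, then $\Gamma\vdash(x:A)B:s$ and $\Gamma[x:A]\vdash u:B$
for some $B,s$;
\item if $t=(u~v)$, then $\Gamma\vdash u:(x:A)B$ and $\Gamma\vdash v:A$ for
some $A,B$.
\end{itemize}
\end{prop}

\begin{prop}[Substitution, weakening and context conversion]\label{struct}
If $\Gamma[x:A]\vdash t:T$ and $\Gamma\vdash u:A$, then
$\Gamma\vdash t[x\la u]:T[x\la u]$. If $\Gamma\vdash t:T$ and
$\Gamma\sqsubseteq\Delta$, then $\Delta\vdash t:T$.
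\end{prop}

\begin{prop}[Reduction]\label{norm}
Let $\Gamma\vdash t:T$. Every reduct of $t$ has type $T$ in $\Gamma$. The term
$t$ is strongly normalizing and has a unique normal form $\nf(t)$. All the types
of $t$ in $\Gamma$ have the same normal form, called the \emph{normal type} of
$t$.
\end{prop}

\begin{definition}[The relation $<$]
We write $t_\Gamma$ for a term $t$ paired with a context $\Gamma$ in which it is
well-typed. The \emph{immediate subterms} of $(u~v)_\Gamma$ are $u_\Gamma$ and
$v_\Gamma$. Those of $([x:A]u)_\Gamma$ and of $((x:A)u)_\Gamma$ are $A_\Gamma$
and $u_{\Gamma[x:A]}$. Variables and $\Prop$ have none.

For $t$ normal, the \emph{children} of $t_\Gamma$ are its immediate subterms
and, unless it is $\Type$, its normal type in the context $\Gamma$. The relation
$<$ is the transitive closure of ``is a child of''.
\end{definition}

The formal definition in \cite{DHW} omits the steps that involve a sort, so the
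relation defined there is contained in this one.

We say that a normal term $t$ is \emph{accessible in $\Gamma$} if there is no
infinite sequence that starts at $t_\Gamma$ and goes at each step to a child. A
term is accessible if and only if all its children are. We must show that every
normal well-typed term is accessible.

\begin{prop}[Change of context]\label{ctx}
Let $t$ be normal and well-typed in $\Gamma$, and let $\Gamma\sqsubseteq\Delta$.
Then $t$ is accessible in $\Gamma$ if and only if it is accessible in $\Delta$.
\end{prop}

\begin{proof}
By Proposition~\ref{struct}, $t$ has the same normal type in both contexts. So
the children of $t_\Gamma$ and of $t_\Delta$ are the same terms, in contexts
again related by $\sqsubseteq$. A sequence starting at either one can therefore
be copied, step by step, to a sequence starting at the other.
\end{proof}

\section{Explicit Terms}

A judgement derivable in a system of the cube is derivable in the Calculus of
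Constructions. Hence the relation $<$ of each system is contained in that of the
Calculus of Constructions. We work in this calculus until the end of
Section~\ref{sec:wf}.

\subsection{Definition}

\begin{definition}[Explicit term]
We use the abbreviation
$$\ap{M}{N}{B} \;=\; ([z:B]z~(M~N)).$$
The \emph{explicit} terms are the terms generated by
$$E ::= \Prop \mid \Type \mid x \mid \ap{E}{E}{E} \mid [x:E]E \mid (x:E)E.$$
The \emph{erasure} of an explicit term is defined by
$|\ap{M}{N}{B}|=(|M|~|N|)$; it fixes sorts and variables and commutes with
abstraction and product. A context is explicit if the types declared in it are,
and it is erased declaration by declaration.
\end{definition}

Explicit terms are ordinary terms, so Propositions~\ref{inv}--\ref{norm} apply
to them. If $M$ and $N$ are explicit, an immediate induction on $M$ shows that
$M[x\la N]$ is explicit and that
$$|M[x\la N]|=|M|[x\la|N|],\qquad M\red^*|M|.$$
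In particular, explicit terms with convertible erasures are convertible.

\begin{prop}[Typing a wrapper]\label{wrap}
If $\Delta\vdash(M~N):B$ and $\Delta\vdash B:s$, then
$\Delta\vdash\ap{M}{N}{B}:B$. Conversely, if $\ap{M}{N}{B}$ is well-typed in
$\Delta$, then $\Delta\vdash(M~N):B$ and $\Delta\vdash B:s$ for some $s$.
\end{prop}

\begin{proof}
If $\Delta\vdash B:s$, then $\Delta\vdash[z:B]z:(z:B)B$ because
$(s,s)\in\mathcal R$. This gives the first claim. For the second, inversion
gives $\Delta\vdash[z:B]z:(z:C)D$, $\Delta\vdash(M~N):C$ and $\Delta\vdash B:s$.
The types $(z:C)D$ and $(z:B)B$ of $[z:B]z$ have the same normal form. So
$C\conv B$, and the conversion rule applies.
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
Let $\Gamma\vdash t:T$, and let $\Delta$ be a well-formed explicit context with
$|\Delta|=\Gamma$. There are explicit terms $M$ and $A$ such that
$\Delta\vdash M:A$, $|M|=t$ and $|A|=T$.
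\end{prop}

\begin{proof}
We argue by induction on the derivation, for all $\Delta$ at once. An explicit
term that erases to a sort is that sort, and one that erases to a product is a
product. In each case below the judgement obtained has the required erasure.
\begin{itemize}
\item \emph{$\Prop$ or a variable.} Apply the same rule in $\Delta$.

\item \emph{Product.} The first premise gives $\Delta\vdash A:s$. So
$\Delta[x:A]$ is well-formed, and the second premise gives
$\Delta[x:A]\vdash B:s'$. Then $\Delta\vdash(x:A)B:s'$.

\item \emph{Abstraction.} The first premise gives $\Delta\vdash(x:A)B:s$, whence
$\Delta[x:A]\vdash B:s'$ by inversion. The second gives
$\Delta[x:A]\vdash M:B'$ with $|B'|=|B|$. By conversion $M$ has type $B$, so
$\Delta\vdash[x:A]M:(x:A)B$.

\item \emph{Application.} The premises give $\Delta\vdash M:(x:A)B$ and
$\Delta\vdash N:A'$ with $|A'|=|A|$. By inversion, $\Delta\vdash A:s$ and
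$\Delta[x:A]\vdash B:s'$. By conversion, $\Delta\vdash N:A$. Let $C$ be the
explicit term $B[x\la N]$. Then $\Delta\vdash(M~N):C$, and $\Delta\vdash C:s'$
by substitution. Proposition~\ref{wrap} gives $\Delta\vdash\ap{M}{N}{C}:C$.

\item \emph{Conversion.} The premises give $\Delta\vdash M:A$ and
$\Delta\vdash B:s$ with $|A|\conv|B|$. Then $\Delta\vdash M:B$.\qedhere
\end{itemize}
\end{proof}

\subsection{Reduction}

\begin{definition}[Reduced term]
An explicit term is \emph{reduced} if its construction by the grammar of
explicit terms never forms $\ap{M}{N}{B}$ with $M$ an abstraction. This
condition applies inside the subscripts too.
\end{definition}

\begin{prop}\label{reduce}
Every well-typed explicit term reduces to a reduced explicit term.
\end{prop}

\begin{proof}
If the term is not reduced, replace a component $\ap{([x:A]M)}{N}{B}$ by
$M[x\la N]$. The result is explicit, and it is obtained by two $\beta$-steps. By
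strong normalization this can be repeated only finitely often.
\end{proof}

For example, declare $I:\Prop$, $a:I$, $k:I\to I$, $P:I\to\Prop$ and
$f:(g:I\to I)(P~(g~a))$, where the arrow denotes a non-dependent product. The
normal term $(f~[y:I](k~(k~y)))$ is the erasure of $\ap{f}{K}{B}$, with
$$K=[y:I]\ap{k}{\ap{k}{y}{I}}{I},\qquad B=\ap{P}{\ap{K}{a}{I}}{\Prop}.$$
One replacement turns $B$ into $\ap{P}{\ap{k}{\ap{k}{a}{I}}{I}}{\Prop}$. The
applications $(k~a)$ and $(k~(k~a))$ appear only when the type is normalized,
and they come already wrapped with their own types.

\section{Well-foundedness}\label{sec:wf}

\begin{definition}[Good term, good context]
A term $M$ well-typed in $\Delta$ is \emph{good in $\Delta$} if $\nf(M)$ is
accessible in $\Delta$. A well-formed context $\Delta$ is \emph{good} if every
type declared in it is good in $\Delta$.
\end{definition}

If $\Delta$ is good, $\Delta\vdash A:s$ and $A$ is good in $\Delta$, then
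$\Delta[x:A]$ is good, by Proposition~\ref{ctx}.

\begin{prop}\label{main}
An explicit term $M$ that is well-typed in a good context $\Delta$ is good in
$\Delta$.
\end{prop}

\begin{proof}
Reduction preserves typing and normal forms, so by Proposition~\ref{reduce} we
may assume that $M$ is reduced. We prove the statement by induction on the
structure of the reduced term $M$, for all $\Delta$ at once. At the same time we
prove that $\nf(M)$ is an abstraction only if $M$ is one; this will be visible
in each case.
\begin{itemize}
\item $M=\Prop$. This term has no children.

\item $M=x$. Its only child is the normal form of the type declared for $x$,
which is accessible because $\Delta$ is good.

\item $M=\ap{P}{Q}{B}$. By Proposition~\ref{wrap} and inversion, $P$, $Q$ and
$B$ are well-typed in $\Delta$, and $(P~Q)$ has type $B$. By induction their
normal forms $p$, $q$ and $b$ are accessible in $\Delta$. As $M$ is reduced, $P$
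is not an abstraction, so by induction neither is $p$. Hence $\nf(M)=(p~q)$, and
its children are $p$, $q$ and $b$.

\item $M=(x:A)N$. Let $a=\nf(A)$ and $n=\nf(N)$. By induction $a$ is accessible
in $\Delta$, so $\Delta[x:A]$ is good. By induction again $n$ is accessible in
$\Delta[x:A]$, and hence in $\Delta[x:a]$ by Proposition~\ref{ctx}. The children
of $\nf(M)=(x:a)n$ are these two terms and possibly $\Prop$.

\item $M=[x:A]N$. As in the previous case, $a=\nf(A)$ is accessible in $\Delta$
and $n=\nf(N)$ is accessible in $\Delta[x:a]$. The reduct $[x:a]n$ of $M$ is
either normal or an $\eta$-redex.

Suppose it is normal. Its children are $a$, $n$ and its normal type. By
inversion the latter is $(x:a)b$, where $b\neq\Type$ is the normal type of $n$.
As a child of $n$, the term $b$ is accessible in $\Delta[x:a]$. So $(x:a)b$,
whose children are $a$, $b$ and possibly $\Prop$, is accessible too.

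Otherwise $n=(u~x)$ with $x$ not free in $u$, and $\nf(M)=u$. As a child of $n$,
the term $u$ is accessible in $\Delta[x:a]$. As a reduct of $M$, it is
well-typed in $\Delta$. By Proposition~\ref{ctx} it is accessible in
$\Delta$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{wf}
In every system of the cube, $<$ is a well-founded relation.
\end{theorem}

\begin{proof}
We first show, by induction on its length, that every well-formed context is the
erasure of a good explicit context. This is clear for the empty context. Suppose
that $\Delta$ is good and explicit, $|\Delta|=\Gamma$ and $\Gamma\vdash T:s$.
Proposition~\ref{exist} gives an explicit $A$ with $\Delta\vdash A:s$ and
$|A|=T$. It is good by Proposition~\ref{main}, so $\Delta[x:A]$ is a good
explicit context that erases to $\Gamma[x:T]$.

Now let $t$ be normal and well-typed in $\Gamma$, and take a good explicit
$\Delta$ with $|\Delta|=\Gamma$. Proposition~\ref{exist} gives an explicit $M$,
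well-typed in $\Delta$, with $|M|=t$ and therefore $\nf(M)=t$. By
Proposition~\ref{main}, $t$ is accessible in $\Delta$. Since
$\Gamma\sqsubseteq\Delta$, it is accessible in $\Gamma$.
\end{proof}

For the cube with $\beta$-conversion alone, read $\beta$ for $\beta\eta$
throughout. The only change is that the last subcase in the proof of
Proposition~\ref{main} disappears.

\section{Eta-long Forms}\label{sec:eta}

We return to an arbitrary system of the cube.

\begin{definition}[Height]
A normal term has at most three children. By Theorem~\ref{wf} we can therefore
define a natural number
$$h(t_\Gamma)=1+\max\{h(c)\mid c\mbox{ is a child of }t_\Gamma\},$$
where $\max\emptyset=0$. We put $h(\Type)=0$.
\end{definition}

By the proof of Proposition~\ref{ctx}, heights do not change when $\Gamma$ is
replaced by a context $\Delta\sqsupseteq\Gamma$. From now on we leave contexts
implicit.

\begin{definition}[$\eta$-long form]
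Let $t$ be normal, with normal type $T=(x_1:P_1)\dots(x_n:P_n)P$, where $P$ is
not a product. Its \emph{$\eta$-long form} $t^\ell$ is defined by recursion on
$h(t)$:
\begin{itemize}
\item if $t=[x:A]u$, then $t^\ell=[x:A^\ell]u^\ell$;
\item if $t=(x:A)B$, then $t^\ell=(x:A^\ell)B^\ell$;
\item if $t=(w~c_1\dots c_p)$ with $w$ a variable or a sort, then
$$t^\ell=[x_1:P_1^\ell]\dots[x_n:P_n^\ell]
(w~c_1^\ell\dots c_p^\ell~x_1^\ell\dots x_n^\ell).$$
\end{itemize}
\end{definition}

This is the definition of \cite{DHW}, and the recursion is justified as it is
there. Apart from the $x_i$, every recursive call is on a term below $t$ for
$<$. For the $x_i$ we have $h(x_i)=h(P_i)+1\leq h(T)<h(t)$. The same induction
shows that $t^\ell$ is $\beta$-normal and $\eta$-reduces to $t$.

The second theorem of \cite{DHW} concerns the relation $<'$ on well-typed terms
that is defined like $<$, with the normal type replaced by its $\eta$-long form.
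It is a special case of the following statement, which allows any $\beta$-normal
version of the type.

\begin{theorem}
There is no infinite sequence of well-typed $\beta$-normal terms in which each
term $t$ is followed either by an immediate subterm of $t$, or by a term $T$ in
the same context such that $\nf(T)$ is the normal type of $t$. In particular,
$<'$ is well-founded.
\end{theorem}

\begin{proof}
Let $m(t)$ be the greatest height of the normal type of a subterm of $t$,
counting $t$ as a subterm of itself. If $t$ is normal, each of these types is
either $\Type$ or below $t$ for $<$, so $m(t)<h(t)$.

We claim that $m(t)\leq m(\nf(t))$ for every well-typed $\beta$-normal $t$, and
prove it by induction on $t$. Let $t'$ be obtained by normalizing the immediate
subterms of $t$. It has the same normal type as $t$, so $m(t)\leq m(t')$ by
induction. If $t'$ is normal we are done. It is not a $\beta$-redex, because a
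$\beta$-normal application has the shape $(w~c_1\dots c_p)$ with $w$ neither an
abstraction nor an application, and reduction preserves this shape.

There remains the case $t'=[x:a](u~x)$ with $\nf(t)=u$. The terms $t'$ and $u$
have the normal type $(x:a)b$, where $b$ is the normal type of $(u~x)$. The
subterms of $t'$ outside $u$ are $t'$, $(u~x)$, $x$ and the subterms of $a$. The
first three have the normal types $(x:a)b$, $b$ and $a$. The normal types of the
others have height at most $m(a)<h(a)$. All these heights are at most
$h((x:a)b)\leq m(u)$. So $m(t')\leq m(u)$, which proves the claim.

Now consider a step of the sequence. A step to a subterm does not increase $m$,
and it decreases the size of the term. A step from $t$ to a term $T$ of the
second kind decreases $m$, since
$$m(T)\leq m(\nf(T))<h(\nf(T))\leq m(t).$$
Thus the pair formed by $m$ and the size decreases lexicographically at each
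step.
\end{proof}

\end{document}
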